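\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Span}{\operatorname{Span}}

\title{\bf A short proof of the Askey-Wilson\\ relations for Leonard pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A Leonard pair consists of two linear transformations of a nonzero
finite-dimensional vector space, each irreducible tridiagonal in an
eigenbasis of the other. Terwilliger and Vidunas proved that such a pair
satisfies the two Askey-Wilson relations, with coefficients that are unique
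when the dimension is at least $4$. We give a short, self-contained proof of
their theorem. Three systems of two linear equations make the first relation
hold in the top two rows of a matrix. This forces it to hold in every row,
and the second relation follows by taking a commutator. One argument covers
all fields and all dimensions. The tridiagonal relations, on which the
original proof rests, come out as a consequence.
\end{abstract}

\section{Introduction}

Leonard pairs were introduced by Terwilliger \cite{LS99}, and we start with
their definition. Throughout, $\K$ is an arbitrary field, $d\ge 0$ is an
integer, and $V$ is a vector space over $\K$ of dimension $d+1$. Rows and
columns of matrices are indexed by $0,1,\ldots,d$. A matrix is
\emph{tridiagonal} if its $(i,j)$-entry is zero whenever $|i-j|>1$. It is
\emph{irreducible tridiagonal} if, in addition, its $(i,j)$-entry is nonzero
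whenever $|i-j|=1$.

\begin{definition}[{\cite[Definition 1.1]{LS99}}]\label{def:lp}
Linear transformations $A,A^*$ of $V$ form a \emph{Leonard pair} $(A,A^*)$
if $V$ has
\begin{enumerate}
\item a basis in which $A$ is irreducible tridiagonal and $A^*$ is diagonal;
\item a basis in which $A^*$ is irreducible tridiagonal and $A$ is diagonal.
\end{enumerate}
\end{definition}

\begin{remark}
The star is only a label; no adjoint is involved.
\end{remark}

\noindent
These pairs encode the three-term recurrence and the difference equation of
the $q$-Racah polynomials and their relatives. They also arise from
$Q$-polynomial distance-regular graphs. An account of both connections can
be found in \cite{notes}. The following pair belongs to the Krawtchouk
polynomials.

\begin{example}[{\cite[Example 1.3]{TV}}]\label{ex:kraw}
Let $\K=\mathbb{C}$ and $p\neq 0,1$. Let
$A^*=\operatorname{diag}(0,-1,\ldots,-d)$, and let $A$ be the tridiagonal
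matrix with
\[
A_{i-1,i}=(p-1)i,\qquad A_{ii}=p(d-i)+(1-p)i,\qquad A_{i+1,i}=-p(d-i).
\]
Then $(A,A^*)$ is a Leonard pair on $\mathbb{C}^{d+1}$.
\end{example}

\noindent
Two theorems provide polynomial identities for a general Leonard pair. The
earlier one is due to Terwilliger. We write $[X,Y]=XY-YX$.

\begin{theorem}[{\cite[Theorem 1.12]{LS99}}]\label{thm:td}
For every Leonard pair $(A,A^*)$ on $V$ there are
$\beta,\gamma,\gamma^*,\varrho,\varrho^*\in\K$ with
\begin{align}
[A,\;A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*]&=0,
\label{td1}\\
[A^*,\;A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A]&=0.
\label{td2}
\end{align}
If $\dim V\ge4$, these five scalars are unique.
\end{theorem}

\noindent
Equations \eqref{td1}, \eqref{td2} are known as the \emph{tridiagonal
relations}. Terwilliger and Vidunas strengthened them as follows, and it is
their theorem that we reprove.

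\begin{theorem}[{\cite[Theorem 1.5]{TV}}]\label{thm:aw}
For every Leonard pair $(A,A^*)$ on $V$ there are
$\beta,\gamma,\gamma^*,\varrho,\varrho^*,\omega,\eta,\eta^*\in\K$ with
\begin{align}
A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*
&=\gamma^*A^2+\omega A+\eta I, \label{aw1}\\
A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A
&=\gamma A^{*2}+\omega A^*+\eta^*I. \label{aw2}
\end{align}
If $\dim V\ge4$, these eight scalars are unique.
\end{theorem}

\noindent
The \emph{Askey-Wilson relations} \eqref{aw1}, \eqref{aw2} go back to
Zhedanov \cite{Z}. The simplest earlier proof of Theorem \ref{thm:aw} that
we know is the one in \cite{TV}. It first obtains Theorem \ref{thm:td} from
a telescoping identity for primitive idempotents, a degree argument, and a
lemma on recurrent sequences. A second degree argument is then applied to
each of \eqref{td1}, \eqref{td2}, and the resulting coefficients are matched.
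Small dimensions are treated separately. The tridiagonal relations are
revisited in \cite{notes}, and the telescoping method is adapted to circular
Hessenberg pairs in \cite{NT26}. The proof below needs no idempotents, no
recurrent sequences, no matching of coefficients, and no prior knowledge of
Theorem \ref{thm:td}.

\medskip\noindent
Two ideas are adapted from earlier work. The first comes from Nomura and
Terwilliger \cite[Proposition 5.5]{NT07}. They show by a minimal-index
argument that a map which is tridiagonal in \emph{both} bases of Definition
\ref{def:lp} is zero if it annihilates the first two vectors of basis (i).
They use this to determine all such maps, and they quote Theorem
\ref{thm:aw} from \cite{TV}. Our Lemma \ref{lem:rigid} is a variant that
needs tridiagonality in only one basis, together with a symmetric pattern of
zeros. This is what lets it apply to the difference of the two sides of
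\eqref{aw1}. The second idea is the commutator computation in Lemma
\ref{lem:comm}. It is used in \cite[Section 5]{TV} to match the coefficient
$\omega$ in the two relations; here it produces the whole second relation.
We also use the standard devices, found in \cite{LS99,TV}, of evaluating a
relation in each eigenbasis and of recognizing a map that commutes with $A$
as a polynomial in $A$. No proof below relies on a cited result.

\medskip\noindent
Section 2 contains one lemma on tridiagonal matrices, and Section 3 sets up
the notation. Theorem \ref{thm:aw} is proved in Section 4, and Theorem
\ref{thm:td} is deduced in Section 5. In Section 6 we carry out the method
for Example \ref{ex:kraw}.

\section{Preliminaries}

In this section $X$ is a linear transformation of $V$ that is irreducible
tridiagonal in a basis $u_0,\ldots,u_d$. The following facts are standard.

\begin{lemma}\label{lem:indep}
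Let $0\le k\le d$ and $0\neq w\in\Span\{u_k,\ldots,u_d\}$. Then
$w,Xw,\ldots,X^kw$ are linearly independent.
\end{lemma}

\begin{proof}
If the first nonzero coordinate of a vector is in position $m\ge1$, then
the first nonzero coordinate of its image under $X$ is in position $m-1$.
So the listed vectors have their first nonzero coordinates in distinct
positions.
\end{proof}

\begin{corollary}\label{cor:cyclic}
\begin{enumerate}
\item Every eigenspace of $X$ has dimension one.
\item If $Y$ commutes with $X$ and $Yu_d=0$, then $Y=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) A larger eigenspace would contain a nonzero vector of
$\Span\{u_1,\ldots,u_d\}$, contrary to Lemma \ref{lem:indep} with $k=1$.

\noindent
(ii) The map $Y$ annihilates $u_d,Xu_d,\ldots,X^du_d$. These vectors form a
basis of $V$, by Lemma \ref{lem:indep} with $k=d$.
\end{proof}

\section{General setting}

From now on $(A,A^*)$ is a Leonard pair on $V$.

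\begin{definition}\label{def:bases}
Let $v^*_0,\ldots,v^*_d$ and $v_0,\ldots,v_d$ be bases as in Definition
\ref{def:lp}(i) and (ii) respectively, and write
\[
A^*v^*_i=\theta^*_iv^*_i,\qquad Av_i=\theta_iv_i\qquad(0\le i\le d).
\]
Put $v^*_{-1}=v_{d+1}=0$. For a linear transformation $X$ of $V$, the
symbol $X_{ij}$ always refers to the starred basis:
$Xv^*_j=\sum_iX_{ij}v^*_i$.
\end{definition}

\noindent
By Corollary \ref{cor:cyclic}(i), applied to $A^*$ and the basis
$v_0,\ldots,v_d$, the scalars $\theta^*_0,\ldots,\theta^*_d$ are distinct.

\begin{definition}\label{def:R}
Given $\beta,\gamma,\gamma^*,\varrho,\varrho^*,\omega,\eta,\eta^*\in\K$, put
\begin{align*}
R&=A^2A^*-\beta AA^*A+A^*A^2-\gamma(AA^*+A^*A)-\varrho A^*
-\gamma^*A^2-\omega A-\eta I,\\
R^*&=A^{*2}A-\beta A^*AA^*+AA^{*2}-\gamma^*(A^*A+AA^*)-\varrho^*A
-\gamma A^{*2}-\omega A^*-\eta^*I.
\end{align*}
\end{definition}

\noindent
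Thus \eqref{aw1} says that $R=0$, and \eqref{aw2} says that $R^*=0$. Note
that $R$ does not involve $\varrho^*$ or $\eta^*$.

\begin{lemma}\label{lem:comm}
For any choice of the eight scalars, $[A^*,R]=[R^*,A]$.
\end{lemma}

\begin{proof}
Each side expands to
\begin{multline*}
A^{*2}A^2-A^2A^{*2}-\beta(A^*AA^*A-AA^*AA^*)\\
-\gamma(A^{*2}A-AA^{*2})-\gamma^*(A^*A^2-A^2A^*)-\omega(A^*A-AA^*).
\qedhere
\end{multline*}
\end{proof}

\section{The proof of Theorem \ref{thm:aw}}

We first choose six of the scalars so that the top two rows of $R$ vanish.

\begin{lemma}\label{lem:rows}
There are $\beta,\gamma,\gamma^*,\varrho,\omega,\eta\in\K$ such that
$R_{ij}=0$ whenever $i\le1$. If $d\ge3$, they are unique.
\end{lemma}

\begin{proof}
Since $A^*$ is diagonal in the starred basis,
\[
R_{ij}=M_{ij}-\bigl(\gamma(\theta^*_i+\theta^*_j)+\omega\bigr)A_{ij}
-(\varrho\theta^*_i+\eta)\delta_{ij},
\]
where
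\[
M_{ij}=\sum_{k=0}^d(\theta^*_i-\beta\theta^*_k+\theta^*_j-\gamma^*)
A_{ik}A_{kj}.
\]
As $A$ is tridiagonal, $R_{ij}=0$ for $|i-j|>2$. For $|i-j|=2$ only the
index $k$ between $i$ and $j$ contributes to $M_{ij}$, and
$A_{ik}A_{kj}\neq0$. For $|i-j|=1$ only $k=i,j$ contribute, so that
$M_{ij}=m_{ij}A_{ij}$ with $A_{ij}\ne0$ and
\[
m_{ij}=m_{ji}=(\theta^*_i+\theta^*_j-\gamma^*)(A_{ii}+A_{jj})
-\beta(\theta^*_iA_{ii}+\theta^*_jA_{jj}).
\]
In particular $R_{10}=0$ if and only if $R_{01}=0$. So the requirement is
that the six entries $R_{02},R_{13}$; $R_{01},R_{12}$; $R_{00},R_{11}$
vanish. In this order, the conditions read
\begin{align}
\theta^*_i\,\beta+\gamma^*&=\theta^*_{i-1}+\theta^*_{i+1}
&&(i=1,2),\label{s1}\\
(\theta^*_{i-1}+\theta^*_i)\,\gamma+\omega&=m_{i-1,i}
&&(i=1,2),\label{s2}\\
\theta^*_i\,\varrho+\eta&=M_{ii}-(2\gamma\theta^*_i+\omega)A_{ii}
&&(i=0,1).\label{s3}
\end{align}
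When $d\le2$, the equations for entries that do not exist are omitted.

Solve \eqref{s1} for $\beta,\gamma^*$, then \eqref{s2} for $\gamma,\omega$,
then \eqref{s3} for $\varrho,\eta$. At each stage the right-hand side is
already known. A system with both of its equations present has a unique
solution, because the three determinants are
\[
\theta^*_1-\theta^*_2,\qquad \theta^*_0-\theta^*_2,\qquad
\theta^*_0-\theta^*_1,
\]
and these are nonzero. A system with fewer equations is solvable because
its second unknown has coefficient $1$. For $d\ge3$ all six equations are
present.
\end{proof}

\noindent
The other basis now shows that the remaining rows vanish too.

\begin{lemma}\label{lem:rigid}
If $R_{ij}=0$ whenever $i\le1$, then $R=0$.
\end{lemma}

\begin{proof}
Let $(r_{ij})$ and $(b_{ij})$ be the matrices of $R$ and $A^*$ in the basis
$v_0,\ldots,v_d$. Since $A$ is diagonal in this basis,
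\begin{equation}\label{unstarred}
r_{ij}=\bigl(\theta_i^2-\beta\theta_i\theta_j+\theta_j^2
-\gamma(\theta_i+\theta_j)-\varrho\bigr)\,b_{ij}\qquad(i\neq j).
\end{equation}
The first factor is symmetric in $i,j$, and $(b_{ij})$ is irreducible
tridiagonal. Hence $(r_{ij})$ is tridiagonal, and $r_{j,j-1}=0$ implies
$r_{j-1,j}=0$.

Suppose $R\neq0$, and take the least $j$ for which $w=Rv_j$ is nonzero. If
$j\ge1$, then $Rv_{j-1}=0$, so $r_{j,j-1}=0$ and therefore $r_{j-1,j}=0$.
In every case, then, $w\in\Span\{v_j,v_{j+1}\}$. This space is
$A$-invariant and has dimension at most $2$, so $w,Aw,A^2w$ are linearly
dependent.

On the other hand, the hypothesis places the image of $R$ in
$\Span\{v^*_i\mid 2\le i\le d\}$. Since $w\neq0$ we have $d\ge2$, and Lemma
\ref{lem:indep} with $k=2$ shows that $w,Aw,A^2w$ are linearly independent.
This is a contradiction.
\end{proof}

\noindent
It remains to pass from the first relation to the second.

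\begin{lemma}\label{lem:second}
If $R=0$, then there are $\varrho^*,\eta^*\in\K$ such that $R^*=0$. If
$d\ge1$, they are unique.
\end{lemma}

\begin{proof}
Write $R^*=S-\varrho^*A-\eta^*I$, where $S$ does not involve $\varrho^*$ or
$\eta^*$. Each term of $S$ contains the factor $A$ at most once, so
\[
Sv^*_d\in\Span\{v^*_{d-1},v^*_d\}=\Span\{Av^*_d,v^*_d\}.
\]
We can therefore choose $\varrho^*,\eta^*$ with $R^*v^*_d=0$, and the choice
is unique if $d\ge1$. By Lemma \ref{lem:comm}, $R^*$ commutes with $A$.
Corollary \ref{cor:cyclic}(ii) now gives $R^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aw}]
Choose $\beta,\gamma,\gamma^*,\varrho,\omega,\eta$ by Lemma \ref{lem:rows}.
Then \eqref{aw1} holds by Lemma \ref{lem:rigid}, and Lemma \ref{lem:second}
supplies $\varrho^*,\eta^*$ for which \eqref{aw2} holds. If $d\ge3$, then
\eqref{aw1} determines the first six scalars by Lemma \ref{lem:rows}, and
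\eqref{aw2} determines the last two by Lemma \ref{lem:second}.
\end{proof}

\begin{remark}
The bound $\dim V\ge4$ for uniqueness is sharp. For $d\le2$ the system
\eqref{s1} has at most one equation, so $\beta$ may be chosen freely.
\end{remark}

\section{The proof of Theorem \ref{thm:td}}

\begin{proof}[Proof of Theorem \ref{thm:td}]
For existence, take the commutator of \eqref{aw1} with $A$, and of
\eqref{aw2} with $A^*$.

For uniqueness, let $d\ge3$ and suppose that $\beta,\gamma,\varrho$ satisfy
\eqref{td1}. Let $U$ be the left-hand side of \eqref{aw1} formed with these
scalars, so that $U$ commutes with $A$. Each term of $U$ contains the factor
$A$ at most twice. Together with Lemma \ref{lem:indep}, this gives
\[
Uv^*_d\in\Span\{v^*_{d-2},v^*_{d-1},v^*_d\}
=\Span\{A^2v^*_d,Av^*_d,v^*_d\}.
\]
By Corollary \ref{cor:cyclic}(ii), $U$ is a linear combination of
$A^2,A,I$. So a relation of the form \eqref{aw1} holds, and Lemma
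\ref{lem:rows} determines $\beta,\gamma,\varrho$. The same reasoning for
the Leonard pair $(A^*,A)$ shows that \eqref{td2} determines
$\gamma^*,\varrho^*$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{thm:aw} is also a procedure for finding the
coefficients, and the procedure uses only the starred basis.

\begin{example}
Take the Leonard pair of Example \ref{ex:kraw} with $d\ge3$, so that
$\theta^*_i=-i$. Solved in turn, the systems \eqref{s1}--\eqref{s3} are
\begin{align*}
-\beta+\gamma^*&=-2, & -2\beta+\gamma^*&=-4;\\
-\gamma+\omega&=1-2p, & -3\gamma+\omega&=1-2p;\\
\eta&=pd, & -\varrho+\eta&=pd-1.
\end{align*}
Hence $\beta=2$, $\gamma=\gamma^*=0$, $\omega=1-2p$, $\varrho=1$ and
$\eta=pd$. The map $S$ in the proof of Lemma \ref{lem:second} satisfies
$Sv^*_d=Av^*_d-pd\,v^*_d$, so $\varrho^*=1$ and $\eta^*=-pd$. These values
agree with \cite[Example 6.1]{TV}.
\end{example}

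\noindent
Finally, the eigenvalue recurrences of \cite[Theorem 4.5]{TV} can be read
off once $R=0$ is known. The entries $R_{i-1,i+1}$, and the entries
$r_{i-1,i}$ in \eqref{unstarred}, give
\begin{align*}
\gamma^*&=\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}
&&(1\le i\le d-1),\\
\varrho&=\theta_{i-1}^2-\beta\theta_{i-1}\theta_i+\theta_i^2
-\gamma(\theta_{i-1}+\theta_i)&&(1\le i\le d).
\end{align*}
The corresponding formulas for $\gamma$ and $\varrho^*$ come from $R^*=0$
in the same way.

\end{document}
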